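# Hankel total positivity of triangular recurrences at all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong $q$-log-convexity is the $2\times2$ case of coefficientwise Hankel total positivity. Sokal conjectured that the row polynomials of the Graham–Knuth–Patashnik (GKP) recurrence have the latter property at all orders. For general parameters, only order 2 was known.

We prove an all-order positivity theorem for iterates of first-order differential operators, which extends Zhu's recent cumulant lifting theorem. It gives Sokal's conjecture for all nonnegative real parameters, and coefficientwise in $x$ on a hypersurface of parameters.

We also determine how far Zhu's 2016 theorem on GKP transformations extends to higher orders. These transformations always preserve Stieltjes moment sequences. For polynomial inputs, every invertible one other than the binomial transform fails at order 3.

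Finally, we disprove the conjectured Hankel total positivity of the ordered-forest polynomials.

## 1. Introduction

### The problem

Write $f\succeq0$ if the polynomial or power series $f$ has nonnegative coefficients. A sequence $(P_n)_{n\ge0}$ is **Hankel-TP$_r$** if every minor of $(P_{i+j})_{i,j\ge0}$ of size at most $r$ is $\succeq0$. It is **Hankel-TP** if this holds for all $r$.

For polynomials in $q$ with nonnegative coefficients, Hankel-TP$_2$ is strong $q$-log-convexity. A real sequence is Hankel-TP if and only if it is a **Stieltjes moment sequence**, that is, the moment sequence of a positive measure on $[0,\infty)$ (see [10, 18]).

The GKP recurrence is
$$T(n,k)=(\alpha n+\beta k+\gamma)\,T(n-1,k)+(\alpha' n+\beta' k+\gamma')\,T(n-1,k-1),$$
with $T(0,k)=\delta_{k0}$. It includes the binomial, Stirling, Lah, Bessel, Ramanujan and Eulerian triangles. Put
$$P_n(x)=\sum_kT(n,k)x^k,\qquad g=\alpha+\gamma,\qquad g'=\alpha'+\beta'+\gamma' .$$
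The recurrence then reads
$$T(n+1,k)=(\alpha n+\beta k+g)\,T(n,k)+\bigl(\alpha' n+\beta'(k-1)+g'\bigr)\,T(n,k-1).\tag{1}$$
We use the following condition, which allows negative $\beta$ and $\beta'$:
$$\alpha\ge0,\qquad \alpha+\beta\ge0,\qquad \alpha'\ge0,\qquad \alpha'+\beta'\ge0.\tag{K}$$

### Previous results

*Order two.* Following Liu and Wang [7], Chen, Wang and Yang [1] proved strong $q$-log-convexity of $(P_n)$ for nonnegative arrays with $\alpha,\beta,\alpha',\beta'\ge0$. Zhu [16], our starting point, proved that the transformation
$$y_n=\sum_kT(n,k)\,x_k\tag{2}$$
then preserves strong $q$-log-convexity. Gao, Liu and Wang [4] proved the same for Eulerian transformations. Salas [11] proved Hankel-TP$_2$ jointly in all seven indeterminates $x,\alpha,\beta,\gamma,\alpha',\beta',\gamma'$.

*All orders.* Sokal conjectured that $(P_n)$ is Hankel-TP in all seven indeterminates [11, 12]. Continued fractions and production matrices give all-order results for special families, such as $\alpha=\alpha'=0$ and $\beta=\beta'=0$ [2, 8, 9, 12, 17].

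Recently Zhu [18] proved a general lifting theorem. It gives Hankel-TP in $y_1,\dots,y_m$ for the sequence with exponential generating function $A(t)\exp\sum_l y_lK_l(t)$, whenever $A$ and the derivatives $K_l'$ generate real Stieltjes moment sequences. In that theorem, the parameters that determine the $K_l$ must be fixed numbers.

### Results

A real series $\sum f_ns^n/n!$ is a **moment series** if $(f_n)$ is a Stieltjes moment sequence. Let $\mathbf x$ be a finite family of indeterminates. A series in $\mathbb R[[\mathbf x]][[s]]$ is a moment series if the coefficient of each monomial in $\mathbf x$ is a real moment series. An example is $\sum_j x_je^{a_js}$ with real $a_j\ge0$.

**Theorem 1 (nonlinear lifting).** *Let $\phi,\psi,A$ be moment series, and let $\mathcal D=\phi(s)\frac{d}{ds}+\psi(s)$. Then the sequence $\bigl((\mathcal D^nA)(0)\bigr)_{n\ge0}$ is Hankel-TP in $\mathbf x$.*

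The case $\phi=1$ is Zhu's theorem. What is new is that the indeterminates may enter the vector field $\phi$. No real-rootedness is assumed, in contrast to the production-matrix method [8].

**Theorem 2 (Sokal's conjecture).**

**(a)** *Let $\alpha,\beta,\alpha',\beta'$ be real numbers satisfying (K), and let $x\ge0$ be real. Then $(P_n(x))$ is Hankel-TP in the indeterminates $g,g'$, and hence in $\gamma,\gamma'$. In particular, Sokal's conjecture holds at all nonnegative real values of its seven variables. Conversely, if $P_0P_2\ge P_1^2$ for all $x,g,g'\ge0$, then (K) holds.*

**(b)** *Let $(\alpha,\beta)=p\,(a,b)$ and $(\alpha',\beta')=p'(a,b)$, where $a,b$ are real with $a\ge0$ and $a+b\ge0$. Then $(P_n(x))$ is Hankel-TP in the five indeterminates $x,p,p',g,g'$.*

**(c)** *Let $\alpha,\alpha',\beta'\ge0$ and $\beta>0$ be real. Then the sequence*
$$(1-\beta'\rho)^{-n\alpha'/\beta'}\,P_n\!\left(\frac{\beta\rho}{1-\beta'\rho}\right)$$
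*is Hankel-TP in $\rho,g,g'$. For $\beta'=0$, the prefactor is read as $e^{n\alpha'\rho}$.*

Part (b) covers the hypersurface $\alpha\beta'=\alpha'\beta$ within (K), which contains both classical families mentioned above. To my knowledge, (a) and (c) are the first results beyond order 2 for general real parameters. The full seven-variable conjecture is not proved here.

**Theorem 3 (linear transformations).** *Let the parameters be real and satisfy (K), with $g\ge0$ and $g'>0$.*

**(a)** *If $(x_k)$ and $(x'_k)$ are Stieltjes moment sequences, then so is $\bigl(\sum_kT(n,k)\,x_kx'_{n-k}\bigr)_n$. In particular, (2) preserves Stieltjes moment sequences.*

**(b)** *If $T(n,k)=\binom nk g^{n-k}g'^{\,k}$, then (2) preserves Hankel-TP sequences of polynomials. In every other case, there is a Hankel-TP sequence in $\mathbb R[q]$ whose image under (2) is not Hankel-TP$_3$.*

The first assertion of (b) is well known. The rest shows that, for GKP arrays, the theorem of [16] extends to all orders for numerical inputs. For polynomial inputs, its order 2 is best possible.

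Our last result concerns the tree function $R(t)=\sum_{n\ge1}n^{n-1}t^n/n!$. The polynomials
$$f_n(q)=n!\,[t^n]\frac1{1-qR(t)}$$
count ordered forests of rooted labeled trees by their number of trees. Sokal [13, §6] conjectured that they are Hankel-TP. They are the case $y=1$ of the functional-digraph polynomials $n![t^n](1-qR)^{-y}$, which Zhu [18] proved to be Hankel-TP in $y$ for each fixed $q\ge0$.

**Theorem 4.** *For all sufficiently large $r$, the polynomial $\det\bigl(f_{i+j+1}(q)\bigr)_{0\le i,j<r}$ has a negative coefficient. Hence the ordered-forest polynomials are not Hankel-TP, and the functional-digraph polynomials are not Hankel-TP jointly in $q$ and $y$.*

## 2. Proof of Theorem 1

In this section, $P_n=(\mathcal D^nA)(0)$ and $F(t)=\sum P_nt^n/n!$. The idea is to rewrite the Hankel kernel $F(t_1+t_2)$ in the coordinate $s$. There it is governed by a closed system of integral equations that preserves positive semidefiniteness, monomial by monomial in $\mathbf x$.

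A given coefficient of a given minor depends on only finitely many of the monomials in $\mathbf x$ occurring in $\phi,\psi,A$. We may therefore assume that only finitely many occur.

Moment series are closed under sums, products and $d/ds$. These operations correspond to adding measures, convolving them, and multiplying a measure by the coordinate. Hence every $A_m:=\mathcal D^mA$ is a moment series.

Put $c=\phi(0)\succeq0$. If $c=0$, all measures representing $\phi$ have mass zero, so $\phi=0$. Then $P_n=A(0)\psi(0)^n$, and the theorem is clear. So assume $c\ne0$, and work over the field $\mathbb R(\mathbf x)$.

### Step 1. Mixed discriminants

Call a real series $K(z,w)$ **positive** if all leading blocks of its coefficient matrix are symmetric and positive semidefinite. Equivalently, for every $d$, it is congruent modulo $(z^d,w^d)$ to a finite sum of series $f(z)f(w)$.

Positivity is therefore preserved by sums, by products, and by the operator
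$$IK=\int_0^z\!\!\int_0^wK .$$
If $f=\sum f_ns^n/n!$ is a real moment series, then $f(z+w)$ is positive, because its coefficient matrix is $\bigl(f_{i+j}/(i!\,j!)\bigr)$.

Define the multilinear form
$$W(K_1,\dots,K_r)=\sum_{\pi,\pi'\in S_r}\operatorname{sgn}(\pi)\operatorname{sgn}(\pi')\prod_{i=1}^r[z^{\pi(i)-1}w^{\pi'(i)-1}]K_i .$$
For $K_i=f_i(z)h_i(w)$, it equals $\det([z^{j-1}]f_i)\det([w^{j-1}]h_i)$. It has three properties.

* **(W1)** If all $K_i$ are positive, then $W(K_1,\dots,K_r)\ge0$.
* **(W2)** If each $K_i$ is divisible by $(zw)^{j_i}$ and $\sum j_i>\binom r2$, then $W(K_1,\dots,K_r)=0$.
* **(W3)** Suppose that $\tau(z)=z/c+O(z^2)$, that $G(0)=1$, and that $H_i(\tau(z),\tau(w))=G(z)G(w)K_i(z,w)$. Then $W(H_1,\dots,H_r)=c^{r(r-1)}W(K_1,\dots,K_r)$.

For (W1), $W$ is a sum of squares. For (W2), note that $\sum_i(\pi(i)-1)=\binom r2$. For (W3), the map $f\mapsto f(\tau)/G$ is triangular modulo $z^r$, with determinant $c^{-\binom r2}$.

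### Step 2. The integral equations

Put
$$\tau(s)=\int_0^s\frac1\phi,\qquad G(s)=\exp\int_0^s\frac\psi\phi .$$
Under the substitution $t=\tau(s)$, we have $d/dt=\phi\,d/ds$. Also $\phi\,(GB)'=G\,\mathcal DB$ for every series $B$. So the $m$-th $t$-derivative of $GA$ is $GA_m$, and its value at $0$ is $P_m$. Therefore
$$F^{(m)}(\tau(s))=G(s)A_m(s).\tag{3}$$

Define $\sigma=\sigma(z,w)$ by $\tau(\sigma)=\tau(z)+\tau(w)$. Then
$$\sigma(z,0)=z,\qquad\sigma(0,w)=w,\qquad \partial_z\sigma=\frac{\phi(\sigma)}{\phi(z)},\qquad\partial_w\sigma=\frac{\phi(\sigma)}{\phi(w)} .$$
For a series $f$ with $f(0)=0$, put $\tilde f=f(\sigma)-f(z)-f(w)$. This series vanishes when $z=0$ or $w=0$, and
$$\partial_z\partial_w\tilde f=(\phi f')'(\sigma)\,\frac{\phi(\sigma)}{\phi(z)\phi(w)} .$$

Let $C,L,N$ be the series $\tilde f$ for $f=s$, $f=\log(\phi/c)$ and $f=\log G$, respectively. Then
$$\sigma=z+w+C,\qquad e^L=\frac{c\,\phi(\sigma)}{\phi(z)\phi(w)}.$$
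With $\varepsilon=1/c$, we obtain
$$\begin{aligned}
C&=\varepsilon\, I\bigl[e^L\,\phi'(z+w+C)\bigr],\\
L&=\varepsilon\, I\bigl[e^L\,\phi''(z+w+C)\bigr],\\
N&=\varepsilon\, I\bigl[e^L\,\psi'(z+w+C)\bigr].
\end{aligned}\tag{4}$$
Since $I$ raises total degree, (4) has only one solution without constant terms.

Putting $s=\sigma$ in (3) gives
$$F^{(m)}\bigl(\tau(z)+\tau(w)\bigr)=G(z)G(w)K_m,\qquad K_m=e^NA_m(z+w+C).\tag{5}$$

### Step 3. Positivity of the solution

Now treat $\varepsilon$ as an indeterminate. Let $\mathcal P$ be the set of series
$$\sum_{j\ge0}\varepsilon^j\sum_{\mathbf k}\mathbf x^{\mathbf k}K_{j,\mathbf k}(z,w)$$
in which each inner sum is finite, and each $K_{j,\mathbf k}$ is positive and divisible by $(zw)^j$. This set is closed under sums, products, the operator $\varepsilon I$, and $\varepsilon$-adic limits.

Suppose $K\in\mathcal P$ has no $\varepsilon^0$ term. Then $e^K\in\mathcal P$. Also, for each moment series $f$ occurring in (4) or (5),
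$$f(z+w+K)=\sum_{k\ge0}f^{(k)}(z+w)\frac{K^k}{k!}\in\mathcal P .$$

Iterate (4), starting from $C=L=N=0$. Every iterate lies in $\mathcal P$, and each iteration fixes one more power of $\varepsilon$. Thus (4) has a solution in $\mathcal P$, and the corresponding kernels $K_m$ also lie in $\mathcal P$.

The substitution $\varepsilon=1/c$ is legitimate because the coefficient of $\varepsilon^j$ is divisible by $(zw)^j$. By uniqueness, it recovers the series of Step 2.

Let $m_1,\dots,m_r\ge0$. By (W1) and (W2),
$$W(K_{m_1},\dots,K_{m_r})=\sum_{j=0}^{\binom r2}\varepsilon^jQ_j(\mathbf x),\qquad Q_j\succeq0 .$$
By (5) and (W3),
$$W\bigl(F^{(m_1)}(z+w),\dots,F^{(m_r)}(z+w)\bigr)=\sum_{j=0}^{\binom r2}c^{\,r(r-1)-j}Q_j\succeq0.\tag{6}$$
The factor $c^{r(r-1)}$ has cleared every denominator.

### Step 4. Hankel minors

Define an $\mathbb R$-linear map $\Lambda$ on $\mathbb R[X_1,\dots,X_r]$ by
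$$\Lambda(X_1^{n_1}\cdots X_r^{n_r})=P_{n_1}\cdots P_{n_r},$$
and let $\Delta=\prod_{i<j}(X_j-X_i)$. We have $[z^iw^j]F^{(m)}(z+w)=P_{m+i+j}/(i!\,j!)$. So (6) says that
$$\Lambda\bigl(X_1^{m_1}\cdots X_r^{m_r}\Delta^2\bigr)\succeq0\quad\text{for all }m_1,\dots,m_r\ge0.\tag{7}$$

For $i_1<\dots<i_r$ and $j_1<\dots<j_r$, expanding the determinants gives Andréief's identity
$$r!\det(P_{i_a+j_b})_{a,b}=\Lambda\Bigl(\det(X_k^{i_a})_{a,k}\,\det(X_k^{j_b})_{b,k}\Bigr)=\Lambda\bigl(\Delta^2s_\lambda s_\mu\bigr),$$
where $s_\lambda$ and $s_\mu$ are Schur polynomials. (This reduction is also used in [18].) Schur polynomials have nonnegative coefficients, so (7) completes the proof. ∎

## 3. Proofs of Theorems 2 and 3(a)

### Theorem 2(a)

We use the differential system associated with a balanced urn, as in [3]. For real $x,y\ge0$, let $u,v$ be the formal solution of
$$u'=u(\alpha u+\alpha'v),\qquad v'=v\bigl((\alpha+\beta)u+(\alpha'+\beta')v\bigr),\tag{8}$$
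with $u(0)=y$ and $v(0)=x$. Put $\psi=gu+g'v$ and $F=\exp\int_0^t\psi$. Then
$$(Fu^{n-k}v^k)'=Fu^{n-k}v^k\bigl[(\alpha n+\beta k+g)u+(\alpha'n+\beta'k+g')v\bigr].$$
Comparison with (1) gives
$$F^{(n)}(0)=\sum_kT(n,k)\,x^ky^{n-k}.\tag{9}$$

We claim that $u$ and $v$ are moment series. Theorem 1 with $\phi=A=1$ includes the classical fact that $\exp\int_0^th$ is a real moment series whenever $h$ is. Start from $(u,v)=(y,x)$ and iterate the map
$$(u,v)\longmapsto\Bigl(y\exp\!\int_0^t(\alpha u+\alpha'v),\ \ x\exp\!\int_0^t\bigl((\alpha+\beta)u+(\alpha'+\beta')v\bigr)\Bigr).$$
By (K), every iterate is a pair of moment series. Each Taylor coefficient eventually equals that of the solution of (8), and hence so does each Hankel minor. This proves the claim.

It follows that $\psi$ is a moment series in the indeterminates $g,g'$. Take $y=1$ and apply Theorem 1 with $\phi=A=1$. By (9), $(P_n(x))$ is Hankel-TP in $g,g'$. Substituting $g=\alpha+\gamma$ and $g'=(\alpha'+\beta')+\gamma'$ preserves nonnegativity of coefficients.

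For the converse, note that
$$P_0P_2-P_1^2=\psi'(0)=g(\alpha+\alpha'x)+g'x\bigl((\alpha+\beta)+(\alpha'+\beta')x\bigr).$$
This is nonnegative for all $x,g,g'\ge0$ only if (K) holds. ∎

### Theorem 2(b)

Take $A=1$ and the moment series
$$\phi=p\,e^{as}+p'x\,e^{(a+b)s},\qquad\psi=g\,e^{as}+g'x\,e^{(a+b)s}.$$
For every real $\ell$,
$$\mathcal De^{\ell s}=(p\ell+g)\,e^{(\ell+a)s}+x\,(p'\ell+g')\,e^{(\ell+a+b)s}.$$
By (1) and induction,
$$\mathcal D^n1=\sum_kT(n,k)\,x^ke^{(an+bk)s}.$$
Set $s=0$ and apply Theorem 1. ∎

### Theorem 2(c)

Put
$$U=e^{\alpha s}(1-\beta'\rho e^{\beta s})^{-\alpha'/\beta'},\qquad V=\frac{\beta\rho e^{\beta s}}{1-\beta'\rho e^{\beta s}},$$
with $U=\exp(\alpha s+\alpha'\rho e^{\beta s})$ when $\beta'=0$. Then
$$U'=U(\alpha+\alpha'V),\qquad V'=V(\beta+\beta'V).$$

Both $U$ and $UV$ have the form $\sum_jc_j\rho^je^{(\alpha+j\beta)s}$ with $c_j\ge0$. So $\phi=U$ and $\psi=U(g+g'V)$ are moment series in $\rho,g,g'$. They satisfy
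$$\mathcal D(U^nV^k)=U^{n+1}V^k\bigl[(\alpha n+\beta k+g)+(\alpha'n+\beta'k+g')V\bigr].$$
Hence $\mathcal D^n1=U^nP_n(V)$. Set $s=0$ and apply Theorem 1. ∎

### Theorem 3(a)

We showed that (9) is a Stieltjes moment sequence for all $x,y\ge0$. By Stieltjes' criterion, a sequence $(a_n)$ has this property exactly when $(a_{i+j})$ and $(a_{i+j+1})$ are positive semidefinite. This condition is preserved when we integrate (9) against measures representing $(x_k)$ and $(x'_k)$. ∎

**Remark.** Theorem 3(a) does not extend to all the quadratic recurrences treated in [16]. The Jacobi–Stirling triangle of the first kind has row polynomials $\prod_{j=0}^{n-1}\bigl(x+j(j+z)\bigr)$. Their leading $3\times3$ Hankel determinant is $-4x^4+O(x^3)$, which is negative for large $x$.

## 4. Proof of Theorem 3(b)

If $T$ is the binomial matrix in the statement, then the Hankel matrices of input and output satisfy $H(y)=T\,H(x)\,T^{\mathsf T}$. Since $T$ is totally positive, the Cauchy–Binet formula gives the first assertion. Assume from now on that $T$ is not of this form.

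### Two test sequences

Let $X,Y,E$ be indeterminates. Index rows and columns by $0,1$, and put
$$J=\begin{pmatrix}X&1\\ XE&E+Y\end{pmatrix},\qquad z_k=(J^k)_{00}\quad(k\ge-1).$$
Then $\det J=XY$ and $z_{-1}=(E+Y)/(XY)$.

The Hankel matrix of $(z_k)$ has rank at most 2. For $k\ge-1$ and $i,j\ge0$,
$$z_kz_{k+i+j}-z_{k+i}z_{k+j}=(J^i)_{01}\,(XY)^k\,(J^j)_{10}.$$
To see this, let $e_0=(1,0)^{\mathsf T}$. The relevant $2\times2$ submatrix is the product of the matrix with rows $e_0^{\mathsf T},e_0^{\mathsf T}J^i$, the matrix $J^k$, and the matrix with columns $e_0,J^je_0$.

Consequently, for $m\in\{0,1\}$, the polynomial sequence
$$x_k=(XY)^mz_{k-m}\qquad(k\ge0)$$
is Hankel-TP in $X,Y,E$.

### One coefficient of the transformed minor

Let $(y_n)$ be the image of $(x_k)$ under (2), and put $d_n=T(n,n)$. Modulo $E^2$, we have $z_k=X^k+E\zeta_k$, where
$$\zeta_{-1}=\frac1{XY},\qquad\zeta_0=\zeta_1=0,\qquad\zeta_2=X,$$
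$$\zeta_3=2X^2+XY,\qquad\zeta_4=3X^3+2X^2Y+XY^2 .$$

Thus $Y^{-m}y_n=P_n(X)$ at $E=0$. The coefficient of $EY$ in $Y^{-m}y_n$ is
$$\begin{cases}0,&n\le m+2,\\ X^{m+1}d_{m+3},&n=m+3,\\ X^{m+1}\bigl(T(m+4,m+3)+2Xd_{m+4}\bigr),&n=m+4.\end{cases}$$
It follows that the coefficient of $EY^{3m+1}$ in $\det(y_{m+i+j})_{0\le i,j\le2}$ is $X^{m+1}\Phi_m(X)$, where
$$\begin{aligned}\Phi_m={}&\bigl(T(m+4,m+3)+2Xd_{m+4}\bigr)\bigl(P_mP_{m+2}-P_{m+1}^2\bigr)\\&-2d_{m+3}\bigl(P_mP_{m+3}-P_{m+1}P_{m+2}\bigr).\end{aligned}$$

We show that $\Phi_0$ or $\Phi_1$ has a negative coefficient. Put $\delta=\alpha'+\beta'\ge0$, so that $d_{n+1}=(g'+n\delta)\,d_n>0$.

**Case $\delta>0$.** The coefficient of $X^5$ in $\Phi_1$ is
$$2d_5(d_1d_3-d_2^2)-2d_4(d_1d_4-d_2d_3)=2\delta\,d_1d_2d_4\bigl[(g'+4\delta)-2(g'+2\delta)\bigr].$$
This equals $-2g'\delta\,d_1d_2d_4$, which is negative.

**Case $\delta=0$.** Here $d_n=g'^{\,n}$. Take $\psi$ and $F$ from Section 3, with $(x,y)=(X,1)$, and put $\kappa_j=\psi^{(j-1)}(0)$. By (8) and (K), each $\kappa_j$ is a polynomial in $X$ with nonnegative coefficients. We have
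$$\kappa_1=g+g'X,\qquad P_2-P_1^2=\kappa_2,\qquad P_3-P_1P_2=\kappa_3+2\kappa_1\kappa_2 .$$

Suppose that $\kappa_2$ vanished identically. Then, for each $X\ge0$, the moment series $\psi$ would have first moment zero and would be constant. This would give $P_n=(g+g'X)^n$, which we have excluded. So $\kappa_2\neq0$, and
$$\Phi_0=\bigl(T(4,3)-4gg'^{\,3}-2g'^{\,4}X\bigr)\kappa_2-2g'^{\,3}\kappa_3$$
is negative for large $X$.

In both cases, a $3\times3$ Hankel minor of $(y_n)$ has a negative coefficient.

Finally, substitute $X=q$, $Y=q^M$ and $E=q^{M^2}$, where $M$ exceeds the total degree of that minor. The input remains Hankel-TP, and distinct monomials of the minor remain distinct. ∎

## 5. Proof of Theorem 4

A polynomial $D\succeq0$ satisfies $|D(-q)|\le D(q)$ for $q>0$. We show that this inequality fails for large Hankel determinants. The reason is that at $-q$ the representing measure acquires a second tail, on the negative axis.

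**Proposition 5.** *Let $b>0$, and let $\nu$ be a finite positive measure on $[0,b]$ with $b\in\operatorname{supp}\nu$ and*
$$\int\frac{d\nu(\xi)}{b-\xi}<\int\frac{d\nu(\xi)}{\xi}\le\infty .$$
*Put*
$$S(t)=\int\frac{t\,d\nu(\xi)}{1-t\xi},\qquad f_n(q)=n!\,[t^n]\frac1{1-qS(t)}.$$
*Then $D_r(q)=\det(f_{i+j+1}(q))_{0\le i,j<r}$ has a negative coefficient for all large $r$.*

Theorem 4 follows from this. If $W_0$ is the principal branch of Lambert's function, then $W_0(z)/z$ is a Stieltjes function [5]. Hence $R(t)=-W_0(-t)$ has the form $S(t)$. Its radius of convergence is $1/e$, so $b=\max\operatorname{supp}\nu=e$. The two integrals equal $R(1/e)=1$ and $-R(-\infty)=\infty$, respectively.

*Proof of Proposition 5.* Fix $q>0$ such that $1/q$ lies strictly between the two integrals.

**Step 1: representing measures.** Put
$$\mathcal G(\zeta)=\int\frac{d\nu(\xi)}{\zeta-\xi}=S(1/\zeta),\qquad\mathcal G_\pm=\frac{\mathcal G}{1\mp q\mathcal G}.$$
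Since $1/\mathcal G_\pm=1/\mathcal G\mp q$, each $\mathcal G_\pm$ maps the upper half-plane to the lower half-plane. It is also analytic at infinity and vanishes there. By Nevanlinna's representation, it is the Cauchy transform of a compactly supported positive measure $\nu_\pm$. (These are the standard rank-one perturbations of $\nu$.) Expanding at infinity gives
$$f_{n+1}(\pm q)=\pm q\,(n+1)!\int\xi^n\,d\nu_\pm(\xi).\tag{10}$$

The measures have three further properties.

1. *The measure $\nu_+$ is supported in $[0,b]$.* Indeed, $\mathcal G<0$ on $(-\infty,0)$ and $\mathcal G<1/q$ on $(b,\infty)$, so $\mathcal G_+$ is analytic off $[0,b]$.
2. *The measure $\nu_-$ has an atom at some point $-\eta<0$.* Indeed, $\mathcal G(-\infty)=0$ and $\mathcal G(0-)<-1/q$, so $\mathcal G_-$ has a pole on the negative axis.
3. *The point $b$ lies in $\operatorname{supp}\nu_-$.* Otherwise $\mathcal G=\mathcal G_-/(1-q\mathcal G_-)$ would be meromorphic near $b$. Then $b$ would be an atom of $\nu$, contradicting $\int d\nu/(b-\xi)<\infty$.

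Let $\mu_\pm$ be the image of the measure $ye^{-y}dy\otimes\nu_\pm$ on $(0,\infty)\times\mathbb R$ under $(y,\xi)\mapsto X=y\xi$. For a positive measure $\mu$, put
$$h_k(\mu)=\min\Bigl\{\int p^2\,d\mu:\ p\text{ monic of degree }k\Bigr\}.$$
By (10) and the usual formula for Gram determinants,
$$|D_r(\pm q)|=q^r\prod_{k<r}h_k(\mu_\pm).\tag{11}$$

**Step 2: an upper bound for $\mu_+$.** Let $B>b$. By property 1,
$$C_B:=\int e^{X/B}d\mu_+=\int(1-\xi/B)^{-2}d\nu_+<\infty.$$
The Laguerre polynomials satisfy $|L_k(x)|\le e^{x/2}$ for $x\ge0$ [14, (7.21.3)]. Testing with the monic polynomial $k!(-B)^kL_k(X/B)$ gives
$$h_k(\mu_+)\le C_B\,k!^2B^{2k}.\tag{12}$$

**Step 3: a lower bound for $\mu_-$.** For $\lambda_+>1/b$ and $\lambda_->1/\eta$, put
$$\lambda=\lambda_++\lambda_-,\qquad d\omega=\frac{dX}{e^{\lambda_+X}+e^{-\lambda_-X}} .$$

A unit mass of $\nu_-$ at $\xi\ne0$ contributes to $\mu_-$ the density $|X|\xi^{-2}e^{-X/\xi}$ on the half-line $X\xi>0$. By properties 2 and 3, $\nu_-$ gives positive mass both to $\{-\eta\}$ and to an interval $[b',b+1]$ with $b'>1/\lambda_+$. Therefore $d\mu_-\ge c_0X^2d\omega$ for some $c_0>0$, and so
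$$h_k(\mu_-)\ge c_0\,h_{k+1}(\omega).$$

Under the substitution $X=2\pi x/\lambda$, the measure $\omega$ becomes a multiple of the Meixner–Pollaczek weight
$$\frac{e^{(2\theta-\pi)x}}{\cosh\pi x},\qquad\theta=\frac{\pi\lambda_-}{\lambda}.$$
For this weight, $h_k/h_{k-1}=k^2/(4\sin^2\theta)$ [6, §9.7]. Hence
$$h_k(\mu_-)\ge c_0\,h_0(\omega)\,(k+1)!^2\,\Theta^{2k+2},\qquad\Theta=\frac{\pi}{\lambda\sin(\pi\lambda_+/\lambda)} .\tag{13}$$

**Step 4: comparison.** Fix $\lambda_-$. Since $\sin t<t$ for $t>0$, the expression $\Theta$ exceeds $b$ at $\lambda_+=1/b$. By continuity, $\Theta>b$ for some $\lambda_+>1/b$.

Choose $B$ with $b<B<\Theta$. By (12) and (13), $h_k(\mu_-)/h_k(\mu_+)\to\infty$. By (11), $|D_r(-q)|>|D_r(q)|$ for all large $r$. So $D_r$ has a negative coefficient. ∎

## 6. What remains open

Sokal's GKP conjecture remains open as a statement in all seven indeterminates. The main missing cases are coefficientwise positivity in $x$ for general parameters off the hypersurface $\alpha\beta'=\alpha'\beta$, and in $\alpha,\beta,\alpha',\beta'$ independently.

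Theorem 4 shows that this gap needs a separate argument. The ordered-forest polynomials form a Stieltjes moment sequence at every $q\ge0$ [17, 18], yet they are not coefficientwise Hankel-TP.
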